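\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\aHC}{\mathfrak{H}^{\mathfrak c}}
\newcommand{\saH}{\mathfrak{H}^-}

\begin{document}

\title[PBW bases for spin affine Hecke algebras]
{Hecke-Clifford algebras and spin Hecke algebras:
a short proof of the PBW theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, uniform in the classical types, of the PBW
theorem of Khongsap and Wang for degenerate affine Hecke-Clifford
algebras and spin affine Hecke algebras, and of the isomorphism
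relating them. Without its skew-commutation relations, the spin
algebra is a crossed product with a free algebra. The omitted
relations are permuted by the finite generators, and the theorem
follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The degenerate affine Hecke algebras of Drinfeld \cite{Dr} and
Lusztig \cite{Lu} have two counterparts in the projective
representation theory of a Weyl group $W$. These are the affine
Hecke-Clifford algebra $\aHC_W$ and the spin affine Hecke algebra
$\saH_W$. In type $A$ they are due to Nazarov \cite{Naz} and Wang
\cite{W} respectively. Khongsap and Wang \cite{KW} constructed both
in types $B$ and $D$.

\subsection{}
Our aim is a simpler proof of the main structure theorem of
\cite{KW}. For $W$ of type $A_{n-1}$, $B_n$ or $D_n$, and for all
values of the parameters, it provides a superalgebra isomorphism
$$
\Phi:\aHC_W \stackrel{\simeq}{\longrightarrow} \Cl_n\otimes\saH_W
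$$
and PBW decompositions
$$
\saH_W\cong \Cl[b_1,\ldots,b_n]\otimes\C W^-,\qquad
\aHC_W\cong \C[x_1,\ldots,x_n]\otimes\Cl_n\otimes\C W .
$$
Here $\Cl_n$ is a Clifford algebra, $\Cl[b_1,\ldots,b_n]$ is a
skew-polynomial algebra, and $\C W^-$ is the spin Weyl group
algebra. The precise statements are Theorems~\ref{th:iso},
\ref{th:PBWspin} and~\ref{th:PBWcliff}. We assume only standard facts
about root systems and Clifford algebras.

\subsection{}
The difficulty lies in the linear independence of the PBW monomials.
In \cite{KW}, the algebra $\aHC_W$ is made to act on
$\C[x_1,\ldots,x_n]\otimes\Cl_n$ by divided difference operators.
That these operators satisfy the defining relations, the braid
relations among them, is a long computation which is not displayed
there. Independence is then extracted from leading terms, with a
further parity argument in types $B$ and $D$. For type $A$ there are
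also the proofs in \cite{Naz, Kle} and in \cite[Theorem~4.6]{Sav}; the
last one constructs a module and checks the braid relations by
induction on degree.

We argue as follows. Let $F$ be defined like $\saH_W$, but without the
relations $b_pb_q+b_qb_p=0$. Subtracting from $b_p$ a sum $L_p$ over
the positive roots makes the remaining relations homogeneous. Hence
$F$ is a crossed product, and
$F=\C\langle b_1,\ldots,b_n\rangle\otimes\C W^-$. The generators of
$\C W^-$ permute the elements $b_pb_q+b_qb_p$ by conjugation, so
imposing the omitted relations changes only the first tensor factor.
No divided differences occur, no braid relation is checked on
polynomials, and no computation goes beyond degree two in the $b_p$.

\subsection{}
The ingredients have precedents. The map $\Phi$ is that of
\cite{KW, W}; our proof of Theorem~\ref{th:iso} is their change of
generators, carried out for all types at once. The shift by a sum over
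positive roots is the one that connects the presentations of Drinfeld
and Lusztig; see Ram and Shepler \cite{RS}. Its Hecke-Clifford version
is used by Chan \cite{Ch} for Dirac cohomology. Decomposing a free
version of an algebra first, and then dividing by a stable ideal, is
the method of Bazlov and Berenstein \cite{BB} for braided doubles.

Shepler and Witherspoon have given general PBW criteria, by the
Diamond Lemma for skew group algebras \cite{SW1} and by homological
methods for twisted tensor products with a Koszul factor \cite{SW2}.
Our Lemmas~\ref{lem:L} and~\ref{lem:permute} play the part of the
compatibility conditions in such criteria, but we need no general
theorem to conclude. The point of this note is the order of the steps.
We shift \emph{before} imposing skew-commutativity, and shift back
before taking the quotient. In this way the shift proves the PBW
property, whereas in \cite[Theorem~4.1]{SW1} that property is a
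hypothesis.

\subsection{}
Section~\ref{sec:finite} treats the finite-dimensional algebras and
the elements $L_p$. In Section~\ref{sec:affine} we present $\aHC_W$
and $\saH_W$ uniformly and obtain $\Phi$. The PBW theorems are proved
in Section~\ref{sec:PBW}.

\section{The spin Weyl group algebra}\label{sec:finite}

\subsection{The classical root systems}
Let $e_1,\ldots,e_n$ be the standard orthonormal basis of
$\mathbb R^n$. Let $R$ be the root system of type $A_{n-1}$, $D_n$ or
$B_n$, with simple roots $\al_i=e_i-e_{i+1}$ for $i<n$, together with
$\al_n=e_{n-1}+e_n$ in type $D_n$ and $\al_n=e_n$ in type $B_n$. Write
$R^+$ for the positive roots, $s_\al$ for the reflection in $\al$, and
$s_i=s_{\al_i}$. The letters $i,j$ will index simple roots, and $p,q$
will index coordinates.

We recall the following from \cite[Chapter~1]{Hum}. The Weyl group $W$
is presented by the relations $(s_is_j)^{m_{ij}}=1$, where
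$\pi-\pi/m_{ij}$ is the angle between $\al_i$ and $\al_j$. Every root
is $W$-conjugate to a simple root. The reflection $s_i$ permutes
$R^+\setminus\{\al_i\}$.

Each $w\in W$ induces a permutation $p\mapsto w(p)$, defined by
$w(e_p)=\pm e_{w(p)}$. Fix $u,v\in\C$, and for $\al\in R$ set
$$
k(\al,p)=
\begin{cases}
u & \text{if } \al=\pm e_p\pm e_q \text{ for some } q\neq p,\\
v & \text{if } \al=\pm e_p,\\
0 & \text{if } (\al,e_p)=0.
\end{cases}
$$
Then $k(w\al,w(p))=k(\al,p)=k(-\al,p)$. In particular,
$k(\al_i,s_i(p))=k(\al_i,p)$.

\subsection{The Clifford algebra $\Cl_n$}
The superalgebra $\Cl_n$ has odd generators $c_1,\ldots,c_n$, with
$c_p^2=1$ and $c_pc_q=-c_qc_p$ for $p\ne q$. The monomials
$c^\epsilon=c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}$,
$\epsilon\in\{0,1\}^n$, form a basis. The group $W$ acts on the $c_p$
as it does on the $e_p$, and we write $c^{s}$ for the image of $c$
under a reflection $s$. In $\Cl_n\rtimes\C W$ the elements of $W$ are
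even.

Put $\be_\al=|\al|^{-1}\sum_p(\al,e_p)c_p$ and $\be_i=\be_{\al_i}$.
For $c$ in the span of the $c_p$ we have
\begin{equation}\label{eq:beta}
\be_\al^2=1,\qquad c\,\be_\al=-\be_\al\, c^{s_\al},\qquad
(\be_i\be_j)^{m_{ij}}=(-1)^{m_{ij}+1}.
\end{equation}
The second identity is clear for $c$ parallel or orthogonal to
$\be_\al$. For the third (cf.\ \cite{Mo}), let $i\neq j$. Then
$g=\be_i\be_j$ satisfies $g+g^{-1}=-2\cos(\pi/m_{ij})$, which for
$m_{ij}=2,3,4$ gives $g^2=-1$, $g^3=1$, $g^4=-1$ respectively.

\subsection{The finite isomorphism}
The superalgebra $\C W^-$ is defined by odd generators $t_i$ and the
relations
\begin{equation}\label{eq:spin}
(t_it_j)^{m_{ij}}=(-1)^{m_{ij}+1}.
\end{equation}
In particular $t_i^2=1$. In a tensor product of superalgebras, odd
elements of different factors anticommute. The next result is due to
Sergeev \cite{Ser} and Yamaguchi \cite{Yam} in type $A$, and to
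Khongsap and Wang \cite{KW} in general.

\begin{theorem}\label{th:finite}
The identity map of $\Cl_n$ extends to an isomorphism of superalgebras
$\Cl_n\rtimes\C W\to\Cl_n\otimes\C W^-$ with
$s_i\mapsto-\sqrt{-1}\,\be_it_i$.
\end{theorem}

\begin{proof}
The substitutions $s_i=-\sqrt{-1}\,\be_it_i$ and
$t_i=\sqrt{-1}\,\be_is_i$ are mutually inverse, so it suffices to see
that they exchange the two sets of defining relations. By
\eqref{eq:beta},
\begin{equation}\label{eq:anti}
t_ic_p+c_pt_i=\sqrt{-1}\,\be_i\,(s_ic_p-c_p^{s_i}s_i).
\end{equation}
Thus the relations $s_ic_p=c_p^{s_i}s_i$ amount to $t_ic_p=-c_pt_i$.
Given these, $s_is_j=(\be_i\be_j)(t_it_j)$ and the two factors
commute. By \eqref{eq:beta}, the relation $(s_is_j)^{m_{ij}}=1$ then
amounts to \eqref{eq:spin}.
\end{proof}

We identify these two algebras from now on. Note that
$\dim\C W^-=|W|$.

\subsection{The elements $L_p$}
For $\al\in R$ put $t_\al=\sqrt{-1}\,\be_\al s_\al$, so that
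$t_{\al_i}=t_i$. As in \eqref{eq:anti}, $t_\al$ anticommutes with
every $c_p$. Since also $s_it_\al s_i=t_{s_i\al}$, we obtain
\begin{equation}\label{eq:conj}
t_{-\al}=-t_\al,\qquad
t_it_\al t_i=\be_i\,t_{s_i\al}\,\be_i=-t_{s_i\al}.
\end{equation}
Hence all the $t_\al$ lie in $\C W^-$. Define
$$
L_p=\frac12\sum_{\al\in R^+}k(\al,p)\,t_\al\ \in\ \C W^-.
$$

\begin{lemma}\label{lem:L}
For all $i$ and $p$, we have $t_iL_p+L_{s_i(p)}t_i=k(\al_i,p)$.
\end{lemma}

\begin{proof}
The set $s_iR^+$ is $R^+$ with $\al_i$ replaced by $-\al_i$. So
\eqref{eq:conj} and the invariance of $k$ give
$$
t_iL_pt_i=-\frac12\sum_{\al\in s_iR^+}k(\al,s_i(p))\,t_\al
=-L_{s_i(p)}+k(\al_i,p)\,t_i .
$$
Now multiply on the right by $t_i$.
\end{proof}

\section{The two degenerate affine algebras}\label{sec:affine}

\subsection{The algebra $\aHC_W$}
Let $W$ act on variables $x_1,\ldots,x_n$ as it does on the $e_p$.

\begin{definition}
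The degenerate affine Hecke-Clifford algebra $\aHC_W$ is generated by
$\Cl_n\rtimes\C W$ and even elements $x_1,\ldots,x_n$, with the
relations
\begin{align}
x_pc_q&=(-1)^{\delta_{pq}}c_qx_p, \label{eq:xc}\\
x_px_q&=x_qx_p, \label{eq:xx}\\
x_ps_i-s_ix_p^{s_i}&=-\sqrt2\,k(\al_i,p)\,c_p\be_i. \label{eq:xs}
\end{align}
\end{definition}

This is the algebra of \cite{Naz, KW}. Indeed, \eqref{eq:xs} says that
$x_p$ commutes with $s_i$ when $(\al_i,e_p)=0$, and that
\begin{align*}
x_{i+1}s_i-s_ix_i&=u(1-c_{i+1}c_i) && (i<n),\\
x_{n-1}s_n+s_nx_n&=-u(1+c_{n-1}c_n) && (\text{type } D_n),\\
x_ns_n+s_nx_n&=-\sqrt2\,v && (\text{type } B_n).
\end{align*}
Its remaining instances follow from the first two lines on conjugating
by $s_i$ and $s_n$ respectively.

\subsection{The algebra $\saH_W$}

\begin{definition}
The degenerate spin affine Hecke algebra $\saH_W$ is generated by
$\C W^-$ and odd elements $b_1,\ldots,b_n$, with the relations
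\begin{align}
b_pb_q+b_qb_p&=0\qquad (p\neq q), \label{eq:bb}\\
t_ib_p+b_{s_i(p)}t_i&=k(\al_i,p). \label{eq:tb}
\end{align}
\end{definition}

Up to conjugation by $t_i$, the relations \eqref{eq:tb} are those
listed in \cite{W, KW}: $t_ib_i+b_{i+1}t_i=u$ for $i<n$,
$t_nb_n+b_{n-1}t_n=u$ in type $D_n$, $t_nb_n+b_nt_n=v$ in type $B_n$,
and $t_ib_p=-b_pt_i$ when $(\al_i,e_p)=0$.

\subsection{The affine isomorphism}
We take $\sqrt{-2}=\sqrt2\,\sqrt{-1}$.

\begin{theorem}\label{th:iso}
The isomorphism of Theorem~\ref{th:finite} extends to an isomorphism
of superalgebras $\Phi:\aHC_W\to\Cl_n\otimes\saH_W$ with
$\Phi(x_p)=\sqrt{-2}\,c_pb_p$. Its inverse sends $b_p$ to
$c_px_p/\sqrt{-2}$.
\end{theorem}

\begin{proof}
Again the two substitutions are mutually inverse, and we compare
relations. The relations \eqref{eq:xc} amount to $b_pc_q=-c_qb_p$ for
all $p,q$. Given these, for $q\ne p$ and $p'=s_i(p)$ we have
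\begin{align*}
x_px_q-x_qx_p&=2c_pc_q\,(b_pb_q+b_qb_p),\\
x_ps_i-s_ix_p^{s_i}&=\sqrt{-2}\,c_p\,(b_ps_i-s_ib_{p'})
=-\sqrt2\,c_p\be_i\,(t_ib_{p'}+b_pt_i).
\end{align*}
The second line uses $x_p^{s_i}=\sqrt{-2}\,c_p^{s_i}b_{p'}$ and
$s_ic_p^{s_i}=c_ps_i$. Since $c_pc_q$ and $c_p\be_i$ are invertible
and $k(\al_i,p')=k(\al_i,p)$, the relations \eqref{eq:xx} and
\eqref{eq:xs} amount to \eqref{eq:bb} and \eqref{eq:tb}.
\end{proof}

\section{The PBW theorems}\label{sec:PBW}

\subsection{PBW basis for $\saH_W$}
Let $\Cl[b_1,\ldots,b_n]$ be the algebra defined by the relations
\eqref{eq:bb} alone. It is spanned by the monomials
$b^a=b_1^{a_1}\cdots b_n^{a_n}$, $a\in\Z_{\ge0}^n$. They form a basis,
because their images under $b_p\mapsto c_pX_p$ in the polynomial ring
$\Cl_n[X_1,\ldots,X_n]$ are linearly independent.

\begin{theorem}\label{th:PBWspin}
Multiplication gives a linear isomorphism
$$
\Cl[b_1,\ldots,b_n]\otimes\C W^-
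\stackrel{\simeq}{\longrightarrow}\saH_W .
$$
That is, the $b^a$ form a basis of $\saH_W$ as a right
$\C W^-$-module.
\end{theorem}

The proof rests on two lemmas. Write $A=\C W^-$, and let $F$ be the
algebra generated by $A$ and $b_1,\ldots,b_n$ with the relations
\eqref{eq:tb} only.

\begin{lemma}\label{lem:free}
The words in $b_1,\ldots,b_n$ form a basis of $F$ as a right
$A$-module.
\end{lemma}

\begin{proof}
Put $y_p=b_p-L_p$. By Lemma~\ref{lem:L}, in these generators the
defining relations \eqref{eq:tb} become
\begin{equation}\label{eq:ty}
t_iy_p=-y_{s_i(p)}t_i .
\end{equation}
So the words in the $y_p$ span $F$ as a right $A$-module.

They are also independent, since \eqref{eq:ty} holds in a crossed
product. In detail, \eqref{eq:spin} shows that $A$ is graded by $W$,
with $t_i$ in degree $s_i$. Let $W$ act on the free algebra
$\C\langle y_1,\ldots,y_n\rangle$ by $w(y_p)=\det(w)\,y_{w(p)}$. Then
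$$
(f\otimes a)(f'\otimes a')=f\,w(f')\otimes aa'
\qquad(a\in A \text{ of degree } w)
$$
is an associative product on
$\C\langle y_1,\ldots,y_n\rangle\otimes A$ satisfying \eqref{eq:ty}.
Thus $F$ maps to this algebra, where the words are independent
over~$A$.

Finally, $b_{p_1}\cdots b_{p_d}$ equals $y_{p_1}\cdots y_{p_d}$ plus a
right $A$-linear combination of shorter words in the $y_p$. The
transition is unitriangular, so the words in the $b_p$ are a basis
too.
\end{proof}

For $p\neq q$ put $r_{pq}=b_pb_q+b_qb_p\in F$.

\begin{lemma}\label{lem:permute}
In $F$ we have $t_i\,r_{pq}=r_{s_i(p)\,s_i(q)}\,t_i$.
\end{lemma}

\begin{proof}
Write $p'=s_i(p)$ and $k_p=k(\al_i,p)$, and likewise for $q$. Two
applications of \eqref{eq:tb} give
$t_ib_pb_q=k_pb_q-k_qb_{p'}+b_{p'}b_{q'}t_i$. Hence
$$
t_i\,r_{pq}-r_{p'q'}\,t_i=k_p(b_q-b_{q'})+k_q(b_p-b_{p'}).
$$
If $s_i$ exchanges $p$ and $q$, then $k_p=k_q$ and the two terms
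cancel. Otherwise both terms vanish. Indeed, if $q'\neq q$, then
$\al_i=\pm e_q\pm e_{q'}$ is orthogonal to $e_p$, so $k_p=0$; the
other term is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:PBWspin}]
By Lemma~\ref{lem:free}, the $b_p$ generate a free subalgebra $B$ of
$F$, and multiplication identifies $F$ with $B\otimes A$. Let
$V\subset B$ be the span of the $r_{pq}$. Then $AV=VA$ by
Lemma~\ref{lem:permute}, so
$$
FVF=BAVF=BVAF=BVF=(BVB)A .
$$
Therefore
\[
\saH_W=F/FVF=(B/BVB)\otimes A=\Cl[b_1,\ldots,b_n]\otimes\C W^- .
\qedhere
\]
\end{proof}

\subsection{PBW basis for $\aHC_W$}

\begin{theorem}\label{th:PBWcliff}
Multiplication gives a linear isomorphism
$$
\C[x_1,\ldots,x_n]\otimes\Cl_n\otimes\C W
\stackrel{\simeq}{\longrightarrow}\aHC_W .
$$
That is, the elements $x^ac^\epsilon w$, with $a\in\Z_{\geq0}^n$,
$\epsilon\in\{0,1\}^n$ and $w\in W$, form a basis of $\aHC_W$.
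\end{theorem}

\begin{proof}
Each $b^a$ commutes with each $c^\epsilon$ up to sign. So by
Theorem~\ref{th:PBWspin}, the $b^a$ form a basis of
$\Cl_n\otimes\saH_W$ as a right module over
$\Cl_n\otimes\C W^-=\Phi(\Cl_n\rtimes\C W)$. The element $\Phi(x^a)$
is a nonzero scalar multiple of $b^ac_1^{a_1}\cdots c_n^{a_n}$, that
is, $b^a$ times a unit of $\Cl_n$. By Theorem~\ref{th:iso}, the $x^a$
therefore form a basis of $\aHC_W$ as a right
$\Cl_n\rtimes\C W$-module.
\end{proof}

\begin{remark}
We have divided only by $2$ and $\sqrt2$, and never by $|W|$. All
statements and proofs hold unchanged over any field of characteristic
different from $2$ that contains $\sqrt{-1}$ and $\sqrt2$.
\end{remark}

\end{document}
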